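\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand\F{\ensuremath{\mathcal{F}}}
\newcommand\ORI{\hbox{\sc Ori}}
\newcommand\EXT{\hbox{\sc Ext}}
\newcommand\DT{\ensuremath{\vec{C}_3}}

\begin{document}

\title{Perfect orientations without directed triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph is transitive-perfectly orientable if it has an orientation in
which every out-neighbourhood is a clique and no triangle is directed.
Guzm\'an-Pro and Hern\'andez-Cruz, continuing work of Skrien, listed the
graph classes defined by forbidding oriented graphs on three vertices,
and left the characterization of this class open. We characterize it in
two ways. The first is by an obstruction: a graph belongs to the class
exactly when a certain digraph on its ordered edges has no invertible
pair. The second is by an intersection model: the class consists of the
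intersection graphs of connected sets in a directed cactus, subject to
two explicit conditions. The first characterization gives a certifying
recognition algorithm with running time $O(n+m^2)$, which also handles
inputs in which some edges are already oriented. It follows that for
every set $\F$ of oriented graphs on three vertices, the existence of an
$\F$-free orientation can be decided in polynomial time. We also obtain
a dichotomy for completing partial orientations. For sets $\F$ of
connected oriented graphs on three vertices, this problem is NP-complete
when $\F$ consists of the directed triangle alone, and is polynomial in
all other cases.
\end{abstract}

\section{Problem definition and background}

Graphs are finite and simple, and $n$ and $m$ denote the numbers of
vertices and edges of the input graph. A {\em hole} is an induced cycle
of length at least four. In an oriented graph we write $x\to y$ for an
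arc from $x$ to $y$. We write $N^+(v)$ for the set of out-neighbours of
$v$, and $N^-[v]$ for the set consisting of $v$ and its in-neighbours.

There are five connected oriented graphs on three vertices. Three are
orientations of the induced path $xyz$:
\[
B_1:\ x\to y\leftarrow z,\qquad
B_2:\ x\leftarrow y\to z,\qquad
B_3:\ x\to y\to z .
\]
The other two are the transitive triangle $T_3$ and the directed
triangle $\DT$. Given a set $\F$ of oriented graphs, an orientation is
{\em $\F$-free} if it has no induced subgraph isomorphic to a member of
$\F$. The problem $\ORI(\F)$ asks if a given graph has an $\F$-free
orientation. In the {\em completion problem} $\EXT(\F)$, the input also
contains a set of {\em prescribed} arcs that the orientation must use.
Completion problems were introduced by Bang-Jensen, Huang and Zhu
\cite{bhz}.

Skrien \cite{skrien} studied the sets $\F\subseteq\{B_1,B_2,B_3\}$. For
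example, $\{B_3\}$ gives the comparability graphs, and among connected
graphs $\{B_1,B_2\}$ gives the proper circular-arc graphs. The graphs
with a $B_2$-free orientation are called {\em perfectly orientable}.
They can be recognized in polynomial time \cite{bhp,ug}, and their
structure is studied in \cite{bhp,hm}.

Guzm\'an-Pro and Hern\'andez-Cruz \cite{gh} extended this programme to
all sets of non-empty oriented graphs on three vertices. They gave
structural characterizations of all the resulting classes but two, which
they left as open problems. One is Skrien's class of perfectly
orientable graphs. The other is the subject of this paper. Call an
orientation {\em transitive-perfect} if it is $\{B_2,\DT\}$-free, that
is, if every out-neighbourhood is a clique and every clique is oriented
transitively. A graph with such an orientation is {\em
transitive-perfectly orientable}. Chordal graphs, cycles and wheels are
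examples.

The class is also the missing case on the algorithmic side. Each of
$B_1$, $B_2$, $B_3$, $T_3$ can be excluded by clauses involving two
edges, so $\ORI(\F)$ reduces to 2-satisfiability when $\DT\notin\F$
\cite{bhp,gh}. Excluding $\DT$ takes clauses involving three edges. For
the sets containing $\DT$, the characterizations in \cite{gh} lead back
to familiar classes, except for transitive-perfectly orientable graphs.
We know of no earlier polynomial-time algorithm for recognizing these.

\subsection*{Summary of results}

We give two characterizations of transitive-perfectly orientable graphs.
Theorem~\ref{main} shows that the ban on directed triangles may be
replaced by a condition on two edges of a diamond. This reduces
recognition to 2-satisfiability and identifies a single type of
obstruction. Theorem~\ref{cactus} describes the class by intersection
models in directed cacti. On the algorithmic side,
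Theorem~\ref{algo} solves $\EXT(\{B_2,\DT\})$ in time $O(n+m^2)$, and
Theorem~\ref{dichotomy} determines the complexity of $\EXT(\F)$ for all
sets $\F$ of connected oriented graphs on three vertices.

Several ingredients have precedents. Constraint digraphs on pairs of
vertices, with invertible pairs as obstructions, were used for ordering
problems by Hell, Mohar and Rafiey \cite{hmr}. A constraint digraph for
orientation problems appears in \cite{gh}, and ours is obtained by
adding arcs to it. Theorem~\ref{main} is an analogue of Ghouila-Houri's
theorem \cite{ghouila} that a graph with a $B_3$-free orientation has a
transitive orientation. Representing a vertex by its closed
in-neighbourhood is an idea found in \cite{bhp}. Finally, Aboulker,
Aubian and Charbit \cite{aac} decomposed the strong oriented graphs
whose out-neighbourhoods are transitive tournaments, by contracting
strong sets that lie in an in-neighbourhood. Our construction of the
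cactus is a bottom-up version of such a contraction. Their theorem
describes a given orientation, and does not decide which undirected
graphs have one.

\section{Algorithm for transitive-perfect orientations}

Let $G$ be a graph, and let $ab$ and $cd$ be edges of $G$. We say that
the ordered pairs $(a,b)$ and $(c,d)$ {\em clash} if
\begin{itemize}
\item $b$ and $d$ are distinct and non-adjacent,
\item each of $a,c$ is adjacent to both $b$ and $d$, and
\item $a$ and $c$ are equal or adjacent.
\end{itemize}
This relation is symmetric. An orientation is {\em clash-free} if no two
of its arcs clash. Two clashing arcs with $a=c$ form a copy of $B_2$, so
all out-neighbourhoods in a clash-free orientation are cliques. When
$a\ne c$, the four vertices induce a diamond whose central edge is $ac$.

\begin{lemma}\label{necessary}
Every transitive-perfect orientation is clash-free.
\end{lemma}

\begin{proof}
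Suppose that $a\to b$ and $c\to d$ clash. There is no $B_2$, so $a\ne c$,
and we must have $d\to a$ and $b\to c$. If $a\to c$, then $a,c,d$ form a
directed triangle. If $c\to a$, then $c,a,b$ do. \qed
\end{proof}

The converse fails, since the directed triangle is clash-free. We shall
show, however, that any clash-free orientation can be repaired.

The {\em constraint digraph} $G^+$ has the vertices $(x,y)$ and $(y,x)$
for each edge $xy$ of $G$. It has an arc $(a,b)\Rightarrow(d,c)$ whenever
$(a,b)$ and $(c,d)$ clash. An edge $xy$ is an {\em invertible pair} if
$(x,y)$ and $(y,x)$ can reach each other in $G^+$.

\begin{theorem}\label{main}
The following are equivalent for a graph $G$.
\begin{itemize}
\item[(1)] $G$ is transitive-perfectly orientable.
\item[(2)] $G$ has a clash-free orientation.
\item[(3)] $G$ has no invertible pair.
\end{itemize}
\end{theorem}

The proof is in Section~\ref{proofs}. The repair works on the following
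sets. A {\em strong clique} of an oriented graph is a vertex set inducing
a strongly connected tournament; a single vertex qualifies. A {\em knot}
is an inclusion-maximal strong clique. We will see that the knots of a
clash-free orientation partition its vertex set.

\bigskip

\noindent{\sc Algorithm for $\EXT(\{B_2,\DT\})$}

\noindent{\sc Input:} A graph $G$ and a set $P$ of prescribed arcs.

\noindent{\sc Output:} A transitive-perfect orientation of $G$ containing
$P$, if there is one.

\begin{enumerate}
\item Use 2-satisfiability to find a clash-free orientation $D$ of $G$
that contains $P$. If there is none, reject.
\item Compute the knots of $D$.
\item If the arcs of $P$ inside some knot contain a directed cycle,
reject.
\item Reorient each knot as a transitive tournament that agrees with $P$,
leave all other arcs of $D$ unchanged, and output the result.
\end{enumerate}

\begin{theorem}\label{algo}
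The algorithm solves $\EXT(\{B_2,\DT\})$ in time $O(n+m^2)$. If Step~1 is
also required to avoid $B_1$, it solves $\EXT(\{B_1,B_2,\DT\})$ within
the same bound.
\end{theorem}

\subsection{Obstructions}

When $P$ is empty, the algorithm can reject only in Step~1. It then
returns an invertible pair $xy$, together with paths in $G^+$ from
$(x,y)$ to $(y,x)$ and back. Each arc on these paths can be verified by
inspecting at most four vertices of $G$. Thus the recognition algorithm
is certifying.

As an illustration, take the octahedron with non-adjacent pairs $aa'$,
$bb'$, $cc'$. It is perfectly orientable \cite{gh}. Its constraint
digraph contains the path
\[
(a,b)\Rightarrow(b',c)\Rightarrow(c',a')\Rightarrow(a,c')
\Rightarrow(c,b')\Rightarrow(b,a),
\]
and by symmetry also a path in the opposite direction. So $ab$ is an
invertible pair, and the clashes arising from diamonds cannot be
omitted.

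\section{Cactus models}

A {\em ranked cactus} is an oriented graph $K$, not necessarily
connected, with the following properties.
\begin{itemize}
\item Every block of the underlying graph is a single vertex, a bridge or
a cycle.
\item The cycles are directed, and are numbered $C_1,\dots,C_k$.
\item In the forest obtained by contracting all the cycles, every vertex
has out-degree at most one.
\end{itemize}
Let $e$ be an arc of $K$ with tail $s$. If $e$ lies on $C_i$, its {\em
base} $Q(e)$ is the set of vertices that can be reached from $s$ using
only the cycles $C_1,\dots,C_{i-1}$. If $e$ is a bridge, $Q(e)$ is the
set of vertices that can be reached from $s$ using only the cycles
$C_1,\dots,C_k$. In both cases $s\in Q(e)$.

A set $A\subseteq V(K)$ is {\em connected} if it is non-empty and induces
a connected subgraph of the underlying graph. It {\em covers} an arc if
it contains both ends of that arc. A family of connected sets is {\em
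admissible} if it satisfies these two conditions.
\begin{itemize}
\item[(M1)] A member that covers an arc $e$ contains $Q(e)$.
\item[(M2)] If at most three members together cover all arcs of a cycle,
then one of them contains the whole cycle.
\end{itemize}
A {\em cactus model} of $G$ is an admissible family $(A_v)_{v\in V(G)}$ in
a ranked cactus, such that distinct vertices $u,v$ are adjacent exactly
when $A_u\cap A_v\ne\emptyset$.

\begin{theorem}\label{cactus}
A graph is transitive-perfectly orientable if and only if it has a cactus
model. A model can be constructed in polynomial time when one exists.
\end{theorem}

If $K$ has no cycle, both conditions hold automatically and we get the
subtree models of chordal graphs \cite{gavril}. Prisner conjectured that
every perfectly orientable graph is an intersection graph of connected
subgraphs of a cactus (see \cite{bhp}). Theorem~\ref{cactus} shows in
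particular that transitive-perfectly orientable graphs have such
representations.

More than one cycle is needed only in the presence of wheels.

\begin{corollary}\label{wheel}
Let $G$ be a connected graph in which no vertex is adjacent to all
vertices of a hole. Then $G$ is transitive-perfectly orientable if and
only if it is the intersection graph of connected sets in a connected
graph with at most one cycle, where no three or fewer of the sets
together cover all edges of the cycle.
\end{corollary}

\section{Proofs of the characterizations}\label{proofs}

\subsection{Correctness of the algorithm}

We repeatedly use the fact that a strongly connected digraph has an arc
leaving every non-empty proper subset of its vertices.

\begin{lemma}\label{knots}
Let $D$ be a clash-free orientation.
\begin{itemize}
\item[(a)] If $S$ is a knot and $x\notin S$ has an in-neighbour in $S$,
then $s\to x$ for all $s\in S$.
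\item[(b)] The knots partition $V(D)$.
\item[(c)] The knots are the vertex sets of the components of the
spanning subgraph formed by the directed triangles of $D$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $c\in S$ with $c\to x$, and let $M$ be the set of non-neighbours
of $x$ in $S$. Suppose $M\ne\emptyset$. Since $c\notin M$, there is an arc
$a\to b$ with $a\in S\setminus M$ and $b\in M$. The vertices $a$ and $c$
are equal or adjacent, and both are adjacent to $b$ and to $x$. Hence
$a\to b$ and $c\to x$ clash, a contradiction. So $S\cup\{x\}$ is a clique.
If $x$ had an out-neighbour in $S$, this clique would be strong, contrary
to the maximality of $S$.

(b) Every vertex lies in some knot. Suppose that distinct knots $S$ and
$S'$ share a vertex $c$. Let $X$ be the set of vertices of $S'\setminus S$
that have an in-neighbour in $S$. Some arc of $S'$ leaves $S\cap S'$, so
$X\ne\emptyset$. As $c\in S'\setminus X$, there is an arc $x\to y$ with
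$x\in X$ and $y\in S'\setminus X$. By (a), every vertex of $S$ sends an
arc to $x$, and therefore $y\notin S$. Since $y\notin X$ and $y$ is
adjacent to $c$, we have $y\to c$.

Let $M$ be the set of non-neighbours of $y$ in $S$. If $M\ne\emptyset$,
choose an arc $a\to b$ with $a\in S\setminus M$ and $b\in M$. Then $a$ and
$x$ are adjacent, and both are adjacent to $b$ and to $y$. So $a\to b$ and
$x\to y$ clash. Thus $M=\emptyset$, and $S\cup\{x,y\}$ is a clique. It is
strong because $c\to x\to y\to c$. This contradicts the maximality of
$S$.

(c) Each directed triangle lies in a knot. By (b), the vertex set $X$ of
each component therefore lies in a knot $S$. Note that $D[X]$ is strongly
connected. Suppose $X\ne S$, and let $y\in S\setminus X$. If $y$ had both
an in-neighbour and an out-neighbour in $X$, some arc of $X$ would lead
from an out-neighbour of $y$ to an in-neighbour of $y$. This would give a
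directed triangle joining $y$ to $X$. Hence $S\setminus X$ splits into the
set $Y^+$ of vertices that receive arcs from all of $X$, and the set
$Y^-$ of vertices that send arcs to all of $X$. Since $S$ is strong, both
sets are non-empty and there is an arc from $Y^+$ to $Y^-$. This arc forms
a directed triangle with any vertex of $X$, again a contradiction. \qed
\end{proof}

\begin{lemma}\label{repair}
Let $D$ be clash-free, and obtain $D^*$ by reorienting each knot of $D$ as
an arbitrary transitive tournament. Then $D^*$ is transitive-perfect. If
$D$ is $B_1$-free, then so is $D^*$.
\end{lemma}

\begin{proof}
Let $v$ belong to the knot $S$, and let $W$ be the set of out-neighbours
of $v$ outside $S$. This set is the same in $D$ and in $D^*$. It is a
clique because $D$ is $B_2$-free, and $S\cup W$ is a clique by
Lemma~\ref{knots}(a). All out-neighbours of $v$ in $D^*$ lie in $S\cup W$,
so $D^*$ is $B_2$-free.

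Suppose $D^*$ has a directed triangle. It cannot lie inside one knot. If
exactly two of its vertices lie in a knot $S$, then the third has both an
in-neighbour and an out-neighbour in $S$, contrary to
Lemma~\ref{knots}(a). So its vertices lie in three different knots. Then
it is also a directed triangle of $D$, and hence lies inside one knot.
This is a contradiction.

Finally, assume that $D$ is $B_1$-free. We claim that the reverse of $D$
is clash-free. Otherwise $D$ has arcs $b\to a$ and $d\to c$ such that
$(a,b)$ and $(c,d)$ clash. As there is no $B_1$, we get $a\ne c$, $a\to d$
and $c\to b$. But $(a,d)$ and $(c,b)$ clash, which proves the claim.
Reversing $D$ does not change its knots. By the first paragraph, the
reverse of $D^*$ is $B_2$-free, so $D^*$ is $B_1$-free. \qed
\end{proof}

\medskip
\noindent{\em Proof of Theorem~\ref{main}.}
Lemmas~\ref{necessary} and~\ref{repair} show that (1) and (2) are
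equivalent. Take one Boolean variable for each edge, with its two
directions as the two literals. For each clash, take the clause saying
that the two arcs are not both chosen. The satisfying assignments are the
clash-free orientations, and $G^+$ is the implication digraph of this
2-CNF formula. Such a formula is satisfiable if and only if no literal
lies in the same strong component as its negation \cite{apt}. So (2) and
(3) are equivalent. \qed

\medskip
\noindent{\em Proof of Theorem~\ref{algo}.}
A rejection in Step~1 is correct by Lemma~\ref{necessary}. A rejection in
Step~3 is correct because a knot is a clique of $G$, and every clique has
to be oriented transitively. If the algorithm reaches Step~4, its output
contains $P$ and has the required properties by Lemma~\ref{repair}.

Discard the isolated vertices and build an adjacency matrix for the
remaining at most $2m$ vertices. All clashes, and all possible copies of
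$B_1$, are found by examining pairs of edges. The arcs of $P$ give unit
clauses. The formula has size $O(m^2)$, and is solved in time linear in
its size \cite{apt}. By Lemma~\ref{knots}(c), Step~2 amounts to listing
the directed triangles, which takes $O(m^2)$ time. Steps~3 and~4 are
topological sorts. \qed

\subsection{From an orientation to a model}

Let $D$ be a transitive-perfect orientation of $G$, and put $A_v=N^-[v]$.
Since out-neighbourhoods are cliques, distinct vertices $u,v$ are
adjacent exactly when $A_u\cap A_v\ne\emptyset$. We construct a ranked
cactus $K$ on $V(G)$ in which these sets are connected and form an
admissible family.

Call a set $Q$ {\em uniform} if all its vertices have the same
out-neighbours outside $Q$. These out-neighbours induce a transitive
tournament. If there is at least one of them, let $f(Q)$ be the source of
this tournament. For a uniform set $Q$ we have:
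\begin{equation}\label{push}
\text{if $v\notin Q$ and $A_v$ meets $Q$, then $Q\subseteq A_v$, $f(Q)$ is
defined, and $f(Q)\in A_v$.}
\end{equation}

We maintain a partition of $V(G)$ into uniform {\em parts}. Initially the
parts are singletons and $K$ has no arcs. Suppose there are distinct
parts $Q_1,\dots,Q_r$ with $f(Q_i)\in Q_{i+1}$ for all $i$, where indices
are taken modulo $r$. Put $y_{i+1}=f(Q_i)$. By uniformity,
$y_1\to y_2\to\dots\to y_r\to y_1$ is a directed cycle of $D$, so $r\ge4$.
Add it to $K$ as the next numbered cycle, and merge $Q_1,\dots,Q_r$ into
one part. The new part is uniform. Indeed, if $v$ lies outside it and
$A_v$ meets some $Q_i$, then repeated use of (\ref{push}) shows that $A_v$
contains all of $Q_1,\dots,Q_r$.

Continue until no further merge is possible. Then, for each remaining
part $Q$ for which $f(Q)$ is defined, add an arc from one vertex of $Q$ to
$f(Q)$. These arcs form a forest on the parts, as no merge is available.

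During the merging, the parts are the components of the graph built so
far, and a new cycle has one vertex in each part that it meets. Hence $K$
is a ranked cactus. Moreover, every arc $e$ of $K$ leads from a part $Q$,
as it stood when $e$ was added, to $f(Q)$, and we have $Q(e)=Q$.

\begin{lemma}\label{tomodel}
The sets $A_v$ are connected in $K$ and form an admissible family.
\end{lemma}

\begin{proof}
We first show, by induction on the merges, that $A_v\cap Q$ is connected
for the current part $Q$ containing $v$. Let $Q$ arise from
$Q_1,\dots,Q_r$ with $v\in Q_r$. If $A_v$ meets $Q_i$ for some $i<r$, then
by (\ref{push}) it contains $Q_i,\dots,Q_{r-1}$ and $y_r$. Each of these
parts is connected, and the path $y_i\dots y_r$ joins them to
$A_v\cap Q_r$. This completes the induction.

Now consider a final part that meets $A_v$ and does not contain $v$. By
(\ref{push}) it lies in $A_v$, and so does the head of its outgoing
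bridge. Following bridges, we stay in $A_v$ until we reach the part
containing $v$. Thus $A_v$ is connected.

For (M1), let $A_v$ cover an arc leading from the part $Q$ to $f(Q)$. If
$v\in Q$, then $v\to f(Q)$, contradicting $f(Q)\in A_v$. So $v\notin Q$,
and $Q\subseteq A_v$ by (\ref{push}).

For (M2), let $C=y_1\dots y_r$ be the cycle added when $Q_1,\dots,Q_r$
were merged. Suppose that the sets $A_v$ with $v\in X$ cover its arcs,
where $|X|\le3$ and none of these sets contains $C$. We may assume that
each of them meets $C$. Let $v\in X$. Since $Q_1\cup\dots\cup Q_r$ is
uniform and $A_v$ does not contain it, $v$ belongs to some $Q_j$. Then
$v\to y_{j+1}$, so $A_v$ does not cover the arc $y_j\to y_{j+1}$. This arc
is covered by $A_w$ for some $w\in X\setminus\{v\}$. By (M1) we have
$Q_j\subseteq A_w$, and so $v\to w$. Hence every vertex of $X$ has an
out-neighbour in $X$. This gives a directed cycle of length at most three
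in $D$, which is impossible. \qed
\end{proof}

\subsection{From a model to an orientation}

In a rooted tree, two intersecting subtrees can be compared by their top
vertices. The next lemma provides a substitute for the top vertex.

\begin{lemma}\label{anchors}
Given an admissible family in a ranked cactus $K$, we can assign to each
member $A$ a non-empty set $H(A)\subseteq A$ so that the following hold.
\begin{itemize}
\item[(H1)] If $A_1\cap A_2\ne\emptyset$, then $H(A_1)\subseteq A_2$ or
$H(A_2)\subseteq A_1$.
\item[(H2)] If $H(A_1)\subseteq A_2$, $H(A_2)\subseteq A_3$ and
$H(A_3)\subseteq A_1$, then $H(A_1)=H(A_2)=H(A_3)$. Here the three members
need not be distinct.
\item[(H3)] If $s\in A$ and $A$ covers no arc with tail $s$, then
$H(A)=\{s\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the number of cycles. If there are none, $K$ is a
forest with out-degrees at most one. Each member $A$ then has exactly one
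vertex with no out-neighbour in $A$, and we let $H(A)$ consist of this
vertex. Starting anywhere in $A$ and following arcs, we stay in $A$ until
we reach $H(A)$. Starting at a common vertex of two members gives (H1).
The hypothesis of (H2) gives a closed directed walk through the three
chosen vertices, and in a forest such a walk has length zero. Property
(H3) is immediate.

Now let $C=C_1$. As $C$ is a block, each vertex $x$ in its component has a
{\em gate}: the vertex of $C$ at which every path from $x$ to $C$ first
meets $C$. If a member $A$ meets $C$, then $A$ contains the gates of all
its vertices, and $A\cap V(C)$ is connected.

Contract $C$ to a vertex $c$. This gives a ranked cactus $K'$ with cycles
$C_2,\dots,C_k$. Write $A'$ for the image of $A$. By the property of
gates, $A$ covers an arc not on $C$ if and only if $A'$ covers the
corresponding arc of $K'$. Also, the bases in $K'$ are the images of the
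bases in $K$. So the sets $A'$ form an admissible family, and the
induction hypothesis provides sets $H(A')$.

Call $A$ {\em partial} if it meets $C$ without containing it. In that case
$A\cap V(C)$ induces a directed path, whose last vertex we denote by
$\ell(A)$. The base of any arc leaving $V(C)$ contains $V(C)$, so by (M1)
a partial member covers no such arc. Hence $H(A')=\{c\}$ by (H3), and we
put $H(A)=\{\ell(A)\}$. A member $A$ that is not partial is the full
preimage of $A'$, and we let $H(A)$ be the full preimage of $H(A')$. In
both cases $H(A)\subseteq A$, and the image of $H(A)$ is $H(A')$.

To check (H1), assume by symmetry that $H(A_1')\subseteq A_2'$. If $A_2$
is not partial, or if $c\notin H(A_1')$, then $H(A_1)\subseteq A_2$. So
suppose that $A_2$ is partial and $A_1$ meets $C$. If $A_1$ contains $C$,
then $H(A_2)\subseteq A_1$. Otherwise both members are partial, and the
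gate of a common vertex lies in both. Follow $C$ from this gate until
$\ell(A_1)$ or $\ell(A_2)$ is first reached. That vertex lies in both
members, as required.

To check (H2), note that $H(A_1')=H(A_2')=H(A_3')$ by induction. If no
member is partial, we are done. Otherwise we may assume that $A_1$ is
partial, so this common set is $\{c\}$. Since $H(A_3)\subseteq A_1$, we
have $H(A_3)\ne V(C)$, so $A_3$ is partial. In the same way $A_2$ is
partial. Now $A_2$ contains the directed subpath of $C$ from $\ell(A_1)$
to $\ell(A_2)$. Likewise $A_3$ contains the subpath from $\ell(A_2)$ to
$\ell(A_3)$, and $A_1$ contains the subpath from $\ell(A_3)$ to
$\ell(A_1)$. These subpaths form a closed directed walk. Unless their ends
all coincide, the walk uses every arc of $C$, contrary to (M2).

To check (H3), suppose first that $s$ is on $C$. Then $A$ is partial and
$s=\ell(A)$. If $s$ is not on $C$, then $H(A')=\{s\}$ by induction. So $A$
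is not partial and $H(A)=\{s\}$. \qed
\end{proof}

\medskip
\noindent{\em Proof of Theorem~\ref{cactus}.}
If $G$ is transitive-perfectly orientable, Theorem~\ref{algo} and
Lemma~\ref{tomodel} produce a model in polynomial time.

Conversely, let $(A_v)$ be a cactus model of $G$. Take the sets $H(A_v)$
from Lemma~\ref{anchors}, and fix a linear order on $V(G)$. Consider an
edge $uv$. If $H(A_u)=H(A_v)$, orient it according to the linear order.
Otherwise, (H1) and (H2) show that exactly one of $H(A_u)\subseteq A_v$
and $H(A_v)\subseteq A_u$ holds. Orient the edge as $u\to v$ in the first
case and as $v\to u$ in the second.

In this orientation $u\to v$ always implies $H(A_u)\subseteq A_v$. So the
sets of all out-neighbours of $u$ have a common vertex, and $N^+(u)$ is a
clique. In a directed triangle, the three sets $H(A_v)$ would be equal by
(H2). All three arcs would then follow the linear order, which is
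impossible. \qed

\medskip
\noindent{\em Proof of Corollary~\ref{wheel}.}
Given such a representation, direct the cycle and orient all other edges
towards it, or towards a root if there is no cycle. Every base is a single
vertex, so we have a cactus model.

For the converse, run the construction preceding Lemma~\ref{tomodel}. A
part created by a merge contains a directed cycle of $D$, and a shortest
such cycle is a hole. An out-neighbour of the part would be adjacent to
all vertices of this hole, so the part has no out-neighbour. Thus it is
never merged again and has no outgoing bridge. Since $G$ is connected, so
is $K$, and only one final part lacks an outgoing bridge. Hence $K$ has at
most one cycle. A set $A_v$ containing this cycle would make $v$ adjacent
to all vertices of a hole. So no such set exists, and (M2) gives the
stated condition. \qed

\section{Consequences and concluding remarks}

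Theorem~\ref{algo} supplies the cases needed for a full classification.

\begin{theorem}\label{dichotomy}
Let $\F$ be a set of connected oriented graphs on three vertices. Then
$\EXT(\F)$ is NP-complete if $\F=\{\DT\}$, and is solvable in polynomial
time otherwise.
\end{theorem}

\begin{proof}
If $\DT\notin\F$, the problem is an instance of 2-satisfiability, as in
\cite{gh}. In particular, excluding $T_3$ means that $x\to y$ implies
$y\to z$ in every triangle $xyz$. If $\F$ contains both $\DT$ and $T_3$,
we check that the input has no triangle and then use 2-satisfiability.
From now on assume $\DT\in\F$ and $T_3\notin\F$.

Suppose $B_3\in\F$. The $\{B_3,\DT\}$-free orientations are the transitive
ones. If $\F$ also contains $B_1$ or $B_2$, each induced path on three
vertices has at most one permitted orientation. We prescribe that
orientation, rejecting if there is none or if two prescriptions conflict.
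Whether a partial orientation extends to a transitive orientation can be
decided in polynomial time \cite{kkkw}.

If $B_3\notin\F$ and $\F$ contains $B_1$ or $B_2$, apply
Theorem~\ref{algo}, after reversing all arcs if necessary.

The case $\F=\{\DT\}$ falls under the classification of Bodirsky and
Guzm\'an-Pro \cite{bg} for forbidden tournaments, and we include a short
reduction. Take a 3-CNF formula with three distinct variables in each
clause. Create an edge for each variable, whose two directions encode its
two values. Create a triangle for each clause, with all these edges and
triangles disjoint. Fix one cyclic orientation of each triangle, and
assign its three arcs to the three literals of the clause.

For an occurrence of a literal, let $(a,b)$ be the direction of the
variable edge that makes the literal false. Let $(a',b')$ be the reverse
of the arc assigned to this occurrence. Add the unoriented edge $aa'$ and
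the prescribed arcs $b\to a'$ and $b'\to a$. The only new triangles are
$aba'$ and $aa'b'$. The edge $aa'$ can be oriented so that neither is
directed unless both $a\to b$ and $a'\to b'$ are chosen.

Thus an arc of a clause triangle can be reversed only if its literal is
true, and every clause triangle needs a reversed arc. Conversely, given a
satisfying assignment, we reverse the arc of exactly one true literal in
each clause. So a $\DT$-free completion exists if and only if the formula
is satisfiable. Membership in NP is clear. \qed
\end{proof}

\begin{corollary}
For every set $\F$ of oriented graphs on three vertices, $\ORI(\F)$ is
solvable in polynomial time.
\end{corollary}

\begin{proof}
A disconnected graph on three vertices has only one orientation up to
isomorphism. Forbidding it is therefore a condition on the undirected
input, which we test directly. Theorem~\ref{dichotomy} handles the
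connected members of $\F$ unless they consist of $\DT$ alone. In that
case any acyclic orientation will do. \qed
\end{proof}

Our characterizations are by an obstruction and by a model. We have not
listed the minimal forbidden induced subgraphs of the class, and we make
no claim about the larger class of perfectly orientable graphs. The bound
$O(n+m^2)$ comes from writing out all the clashes. It would be interesting
to know whether they can be processed implicitly in time $O(nm)$.

\end{document}
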